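\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bb}{\mathcal{B}}
\newcommand{\ot}{\otimes}
\newcommand{\mh}{\mathbin{\dot\otimes}}
\newcommand{\cd}{\cdot}
\newcommand{\id}{\mathbf{1}}
\newcommand{\tl}{\triangleleft}
\newcommand{\tr}{\triangleright}
\newcommand{\e}{\varepsilon}
\newcommand{\sect}[1]{\par\bigskip\centerline{\bf #1}\nopagebreak\bigskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf A short proof of the extreme flatness}
\centerline{\bf of Hilbert modules over $\bb(L)$}

\bigskip
\bigskip

\noindent The main theorem of Helemskii's paper \cite{he1} says that
tensoring with the $\bb(L)$-module $L\ot H$, or with its completion
$L\mh H$, takes isometric morphisms of semi-Ruan modules to isometric
operators. It leads to the Arveson--Wittstock extension theorem.
Wittstock \cite{wit} later obtained the same conclusion for every
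semi-Ruan module, by a longer argument.

We give a direct proof of Helemskii's theorem that treats both modules
at once. The idea is to append terms $0\ot\e\xi$ to a nearly optimal
representation of a tensor. They change nothing in the tensor. But when
the representation is merged into a single term $z\ot x$, they make $x$
generate every vector involved, and the rest is algebra in the module
$\bb(L)\cd x$. No operator is inverted, no preliminary injectivity
statement is proved, and no duality or density argument is used.

The proof is in Section 2, and Remark 1 compares it with the earlier
work. Sections 3 and 4 are not needed for it. They show that the same
argument gives Wittstock's result for $\bb(L)$ and the other two
numbered theorems of \cite{he1}.

\sect{0. Preliminaries}

\noindent We use the terminology of \cite{he1}. Thus $L$ is a fixed
separable infinite-dimensional Hilbert space, and $\bb:=\bb(L)$. All
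(bi)modules are unital normed $\bb$-(bi)modules, and they are
contractive: $\|a\cd x\|\le\|a\|\|x\|$, and likewise on the right.
Completeness is not assumed. The symbols $\ot$, $\mh$ and $\ot_p$ stand
for the algebraic, the Hilbert and the non-completed projective tensor
product over $\mathbb C$. The complex conjugate of a Hilbert space $H$
is $H^c$.

For a right module $Z$ and a left module $X$, put
$$
N_Z:=\mathrm{span}\{w\cd a\ot\eta-w\ot a\cd\eta:\
w\in Z,\ a\in\bb,\ \eta\in X\}\subseteq Z\ot X .
$$
The module tensor product $Z\ot_\bb X$ is the quotient of $Z\ot_pX$ by
the closure of $N_Z$. The distance to a subspace equals the distance to
its closure, so the coset of $t\in Z\ot X$ has the norm
\begin{equation}\label{norm}
\|t\|_Z:=\inf\Big\{\sum_k\|z_k\|\|x_k\|:\
t-\sum_kz_k\ot x_k\in N_Z\Big\},
\end{equation}
where the sums are finite.

Since $\dim L=\infty$, for each $n$ there are isometries
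$S_1,\dots,S_n\in\bb$ with pairwise orthogonal ranges, that is, with
$S_k^*S_l=\delta_{kl}\id$. The letters $S_k$ always denote such a family.

\sect{1. Semi-Ruan modules and supports}

\noindent A \emph{support} of an element $u$ of a left module is a
projection $P\in\bb$ with $P\cd u=u$. In a right module one requires
$u\cd P=u$, and in a bimodule both equalities.

\medskip
{\bf Definition 1} (\cite{he1}). A one-sided module is \emph{semi-Ruan} if
\begin{equation}\label{sr}
\|u_1+\dots+u_n\|^2\le\|u_1\|^2+\dots+\|u_n\|^2
\end{equation}
whenever the $u_k$ have pairwise orthogonal supports. (It suffices to
ask this for $n=2$, by induction.)

\medskip
{\bf Example 1.} For any Hilbert space $H$, the formula
$a\cd x:=(a\mh\id_H)x$ makes $L\mh H$ a left module, with $L\ot H$ as a
submodule. Both are semi-Ruan by the theorem of Pythagoras. So are the
right modules $L^c\mh H$ and $L^c\ot H$, where $x\cd a:=(a^*\mh\id_H)x$.

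\medskip
Apart from \eqref{sr}, we use only one standard property of these modules.

\medskip
{\bf Proposition 1.} {\it Each $x\in L\mh H$ has a support $P$ such that
$a\cd x=0$ implies $aP=0$.}

\smallskip
$\tl$ Write $x=\sum_\nu\zeta_\nu\ot e_\nu$ with orthonormal $e_\nu\in H$,
and let $P$ project onto the closed span of the $\zeta_\nu$. Then
$P\cd x=x$, and $a\cd x=0$ means that $a\zeta_\nu=0$ for all $\nu$. $\tr$

\sect{2. Extreme flatness of Hilbert modules}

\noindent{\bf Definition 2} (\cite{he1}). A left module $X$ is
\emph{ESR-flat} (extremely flat with respect to semi-Ruan modules) if
$\alpha\ot_\bb\id_X:Y\ot_\bb X\to Z\ot_\bb X$ is isometric whenever
$\alpha:Y\to Z$ is an isometric morphism of right semi-Ruan modules.
For a right module $X$ the sides are interchanged.

\medskip
{\bf Theorem 1} (\cite[Theorem 1]{he1}). {\it For every Hilbert space
$H$, both $L\ot H$ and $L\mh H$ are ESR-flat.}

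\smallskip
$\tl$ Let $X$ be either module. Regard $Y$ as a submodule of $Z$, and
take $t=\sum_iy_i\ot\xi_i\in Y\ot X$. By \eqref{norm} we have
$\|t\|_Z\le\|t\|_Y$. By homogeneity, it remains to deduce $\|t\|_Y<1$
from $\|t\|_Z<1$. The latter inequality provides an identity
\begin{equation}\label{rep}
\sum_iy_i\ot\xi_i=\sum_kz_k\ot x_k+
\sum_j(w_j\cd a_j\ot\eta_j-w_j\ot a_j\cd\eta_j)
\end{equation}
in $Z\ot X$ with $\sum\|z_k\|\|x_k\|<1$. After arranging that
$\|z_k\|=\|x_k\|$, we have $\sum\|z_k\|^2<1$ and $\sum\|x_k\|^2<1$.

\emph{Append to the sum over $k$ all the terms $0\ot\e\xi_i$ and
$0\ot\e\eta_j$}, with $\e>0$ so small that these two inequalities
persist. For the enlarged sum, set
$$
z:=\sum_kz_k\cd S_k^*,\qquad x:=\sum_kS_k\cd x_k .
$$
The summands have the orthogonal supports $S_kS_k^*$, so \eqref{sr}
gives $\|z\|<1$ and $\|x\|<1$. Since $x_k=S_k^*\cd x$, the submodule
$\bb\cd x$ contains every $x_k$, and hence every $\xi_i$ and $\eta_j$.
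Thus \eqref{rep} is an identity in the subspace $Z\ot(\bb\cd x)$ of
$Z\ot X$. Write $\xi_i=b_i\cd x$ and put $y:=\sum_iy_i\cd b_i\in Y$, so
that $t-y\ot x\in N_Y$.

Take $P$ for $x$ as in Proposition 1. Then
$$
w\ot a\cd x\mapsto w\cd aP
$$
is a well-defined linear map $Z\ot(\bb\cd x)\to Z$. It annihilates each
bracket in \eqref{rep}, and so it turns \eqref{rep} into
$y\cd P=z\cd P$. As $x=P\cd x$, we conclude that
$$
\|t\|_Y=\|y\cd P\ot x\|_Y\le\|y\cd P\|\|x\|=\|z\cd P\|\|x\|<1.\quad\tr
$$

\medskip
{\bf Remark 1.} Merging a sum by means of the $S_k$, and cutting $z$
down by a projection, are devices of Helemskii
\cite[Propositions 1, 5 and 11]{he1}. The simplification lies in how one
gets back into $Y$. He realizes $L\ot H$ as a space of finite-rank
Schmidt operators and builds bounded maps $T_c$ on the whole module
tensor product. He then chooses $c$ to be a generalized inverse of a
finite-rank operator (Proposition 11), and proves separately that
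$\alpha\ot_\bb\id$ is injective (Proposition 12). A Schmidt operator of
infinite rank has no bounded generalized inverse, so $L\mh H$ needs a
further step, made through duality and the Hahn--Banach theorem
(Propositions 9 and 10). The appended zero terms replace all of this.
Because of them our one auxiliary map is needed only on
$Z\ot(\bb\cd x)$, and only for a finite identity. It does not have to be
bounded, and the rank of $x$ plays no part.

Cyclic modules were brought into this subject by Wittstock \cite{wit},
who settles the cyclic case first and then applies an exhaustion
argument. (Our description of \cite{wit} relies on its abstract and on
the accounts in \cite[Remark 4]{he1} and \cite{he2}.) For modules over
von Neumann algebras, projections serve to detect vanishing tensors in
the work of Magajna \cite{ma1}. A different small perturbation, which
makes the relevant submodules free, appears in \cite[\S2]{ma2}.

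\sect{3. Other extremely flat (bi)modules}

\noindent In a general module Proposition 1 is not available. The usual
approximate identity of a left ideal can take the place of $P$.

\medskip
{\bf Theorem 2} (Wittstock \cite{wit}; cf.\ \cite[Remark 4]{he1}).
{\it Every left or right semi-Ruan module is ESR-flat. In particular,
so are $L^c\ot H$ and $L^c\mh H$.}

\smallskip
$\tl$ By symmetry it is enough to treat a left module $X$. The first two
paragraphs of the proof of Theorem 1 apply unchanged, and give $z$, $x$
and $y$. Let $I:=\{a\in\bb:a\cd x=0\}$. The formula
$w\ot a\cd x\mapsto w\cd a$ defines a linear map from $Z\ot(\bb\cd x)$ to
$Z/\mathrm{span}(Z\cd I)$. Applying it to \eqref{rep}, we get
$$
y=z+\sum_{l=1}^mv_l\cd c_l\qquad\text{for some }v_l\in Z,\ c_l\in I .
$$
Put $h:=\sum c_l^*c_l$, and $p:=(\id+\lambda h)^{-1}$ for $\lambda>0$.
Then $\|p\|\le1$ and $\|c_lp\|^2\le\|php\|\le1/\lambda$. Also
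$p\cd x=x$, because $h\cd x=0$. Hence
$$
\|t\|_Y=\|y\cd p\ot x\|_Y\le
\Big(\|z\|+\lambda^{-1/2}\sum_l\|v_l\|\Big)\|x\|,
$$
and this is less than $1$ for large $\lambda$. $\tr$

\medskip
A bimodule is \emph{Ruan} if $\|\sum u_k\|=\max\|u_k\|$ for finitely
many $u_k$ with pairwise orthogonal supports. The tensor product
$Z\ot_{\bb-\bb}M$ of two bimodules is defined as in Section 0, with the
elements $a\cd w\ot m-w\ot m\cd a$ added to the generators of $N_Z$. A
bimodule $M$ is \emph{ER-flat} if this tensor product takes isometric
morphisms of Ruan bimodules to isometric operators.

\medskip
{\bf Theorem 3} (\cite[Theorem 2(ii)]{he1}). {\it Let $H$ and $K$ be
Hilbert spaces, let $X$ be $L\ot H$ or $L\mh H$, and let $X'$ be
$L^c\ot K$ or $L^c\mh K$. Then the bimodule $M:=X\ot_pX'$, with
$a\cd(x\ot x')\cd b:=a\cd x\ot x'\cd b$, is ER-flat. So is its
completion $\widehat M$.}

\smallskip
$\tl$ Let $Y\subseteq Z$ be Ruan bimodules, and let $t\in Y\ot X\ot X'$
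satisfy $\|t\|_Z<1$. After rescaling, we can write
$t=\sum z_k\ot x_k\ot x_k'+r$, where $r\in N_Z$ and
$$
\|z_k\|\le1,\qquad\sum\|x_k\|^2<1,\qquad\sum\|x_k'\|^2<1 .
$$
Expand $t$ in elementary tensors of $Y\ot X\ot X'$, and $r$ in generators
of $N_Z$ with elementary $m$. For each tensor $w\ot\eta\ot\eta'$ that
occurs, append the term $0\ot\e\eta\ot\e\eta'$ to the sum over $k$, with
$\e>0$ small enough to keep the inequalities. Set
$$
z:=\sum S_k\cd z_k\cd S_k^*,\qquad x:=\sum S_k\cd x_k,\qquad
x':=\sum x_k'\cd S_k^* .
$$
Then $\|z\|\le1$, $\|x\|<1$ and $\|x'\|<1$. Since $x_k=S_k^*\cd x$ and
$x_k'=x'\cd S_k$, all our tensors lie in
$Z\ot(\bb\cd x)\ot(x'\cd\bb)$.

Take $P$ for $x$ as in Proposition 1. The same construction gives a
support $Q$ of $x'$ such that $x'\cd b=0$ implies $Qb=0$. The linear map
$$
T(w\ot a\cd x\ot x'\cd b):=Qb\cd w\cd aP
$$
is therefore well defined, and $T(r)=0$. So $y:=T(t)\in Y$ equals
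$Q\cd z\cd P$. Checking on the elementary tensors of $t$, we see that
$t-y\ot x\ot x'\in N_Y$. Hence $\|t\|_Y\le\|z\|\|x\|\|x'\|<1$, and $M$
is ER-flat.

For any bimodule $W$, the natural map
$W\ot_{\bb-\bb}M\to W\ot_{\bb-\bb}\widehat M$ is a contraction with dense
image. It is isometric, because a bounded functional on its domain,
viewed as a bilinear form on $W\times M$, extends by continuity to
$W\times\widehat M$ with the same norm and the same balancing
identities. Taking $W=Y$ and $W=Z$ gives the claim for $\widehat M$. $\tr$

\sect{4. The extension theorems}

\noindent The passage from flatness to the extension of morphisms is the
standard one, and we make it as in \cite{he1}.

\medskip
{\bf Theorem 4} (\cite[Theorem 3]{he1}). {\it Let $Y\subseteq Z$ be left
semi-Ruan modules, right semi-Ruan modules or Ruan bimodules, and let
$E$ be, respectively, $L\mh H$, $L^c\mh H$ or $\bb(L\mh H,L\mh K)$. Then
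every bounded morphism $\Phi:Y\to E$ extends to a morphism $Z\to E$ of
the same norm.}

\smallskip
In the third case the actions are
$a\cd g\cd b:=(a\mh\id_K)g(b\mh\id_H)$.

\smallskip
$\tl$ The inner products identify $E$ with the dual (bi)module $M^*$,
where $M$ is, respectively, $L^c\mh H^c$, $L\mh H^c$ or
$(L\mh H)\ot_p(L^c\mh K^c)$. The formula $f(y\ot m)=\Phi(y)(m)$, with
the factors transposed in the first case, matches bounded morphisms
$Y\to M^*$ isometrically with bounded functionals on the (bi)module
tensor product of $Y$ and $M$. The same holds for $Z$. By Theorems 1--3
the tensor product for $Y$ is a normed subspace of the one for $Z$, so
the Hahn--Banach theorem supplies the extension. $\tr$

\medskip
{\bf Remark 2.} The Arveson--Wittstock theorem on completely bounded
operators follows from the bimodule case, applied to the amplifications
of an operator space and of its subspace; see \cite[\S4]{he1}.

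\end{document}
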